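# The Quantum Ising Model on a Graph with Hubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Ising spins on a sparse random network with light-tailed degrees have a paramagnetic ground state once the transverse field exceeds a constant, although the largest degree diverges. The spins may interact through any bounded classical costs. Vertices of high degree keep their orientation for an exponentially long time and reinforce each other, which defeats perturbation theory. We bound this effect by a multiscale analysis on a host tree whose vertices are clusters of hubs, with a recursion resembling that of the subtree contact process of Fernley, Mörters and Ortgiese. The result is a lower bound on the spectral gap in which the maximal degree is replaced by the average degree of connected sets. It gives a polynomial gap for Erdős–Rényi graphs and random $k$-SAT. For the ferromagnet on a configuration model or a Galton–Watson tree, a paramagnetic phase exists if and only if the degree distribution has an exponential moment.

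## 1 Introduction

The Ising model in a transverse field is the basic example of a quantum phase transition. A classical cost function favours certain configurations of the spins, while a field of strength $\Gamma$ flips each of them. For large $\Gamma$ one expects a *paramagnetic* ground state, in which distant spins are almost independent. The same Hamiltonian drives quantum annealing, whose running time is governed by the gap between the two lowest energies.

On graphs of bounded degree the large field regime is well understood. Convergent expansions give a uniform gap and decay of correlations when $\Gamma$ is a large multiple of the maximal degree [KT83, Yar06, BDL08], and for the ferromagnet on $\mathbb Z^d$ the transition is sharp [BG09].

Many graphs of interest do not have bounded degree. There is a large physics literature on sparse random graphs and random optimisation problems in a transverse field, surveyed in [BFKSZ13], whose phase diagrams contain a paramagnetic phase at constant field. For scale-free networks, mean-field theory predicts a finite critical point when the degrees have finite variance [Bia12], and simulations report one for degree exponents between $4$ and $6$ [Yi15]. The expansions above, however, require $\Gamma$ to grow like $\log n/\log\log n$ even on the Erdős–Rényi graph with $n$ vertices. To our knowledge, it has remained open whether the ferromagnet on this graph is paramagnetic at zero temperature for any fixed field.

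The obstacle is that a spin with $m$ neighbours keeps its orientation for an imaginary time exponential in $m$. During that time it influences spins at distances proportional to $m$, and when two such hubs influence each other their lifetimes roughly multiply. On $\mathbb Z^d$, similar rare regions are controlled by the multiscale analysis of [CKP91, Kle94], see also [AKN93, Gri08]. That method uses polynomial volume growth, which sparse random graphs do not have.

The contact process meets the same obstacle, and there much more is known. Mean-field theory was refuted for power laws in [CD09], and every degree distribution without an exponential moment gives survival at all infection rates [HD20, BNNS21]. Ménard and Singh [MS16] obtained a subcritical phase on some geometric graphs by merging hubs into clusters, and [BNNS21] did so for Galton–Watson trees and configuration models with an exponential moment. Another tool is the *subtree contact process* of Fernley, Mörters and Ortgiese [FMO23], a modification of the root-added process of [BNNS21]. There a vertex may recover only after all its children have, and the mean recovery time becomes a sum over subtrees.

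These arguments do not apply directly to a quantum system. Influence travels both forwards and backwards in imaginary time, so extinction of the contact process gives no upper bound on correlations. The infected set also has no Markovian counterpart. We use a multiscale analysis on a tree of clusters of hubs, and define recovery in a way that does not depend on the direction of time.

This gives a bound on the gap for every finite interaction graph and every cost function, including frustrated ones. It establishes the paramagnetic phase on Erdős–Rényi graphs and for random constraint satisfaction problems. Together with known survival results for the contact process, it also determines exactly which degree distributions allow the ferromagnet a paramagnetic phase. Power laws never do.

## 2 Main results

We define the model, state a bound for general graphs, and then turn to random networks.

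**Definition 2.1 (Ising model in a transverse field).** Let $V$ be a finite set. A *cost function* is a finite sum $U=\sum_aU_a$ of real functions on $\{-1,1\}^V$, where $U_a$ depends only on the spins in a set $\partial a\subseteq V$. On functions of $\sigma\in\{-1,1\}^V$, let $U$ and $Z_v$ act by multiplication with $U(\sigma)$ and $\sigma_v$, and let $X_v$ reverse the spin at $v$. For $\Gamma>0$ the Hamiltonian is
$$H=U-\Gamma\sum_{v\in V}X_v .$$
By the Perron–Frobenius theorem its lowest eigenvalue $E_0$ is simple, with a positive unit eigenvector $\psi$. We write $\langle A\rangle=\langle\psi,A\psi\rangle$, and $\operatorname{gap}(H)$ for the distance from $E_0$ to the next eigenvalue. The *ferromagnet* on a graph $(V,E)$ has $U=-\sum_{uv\in E}\sigma_u\sigma_v$.

**Definition 2.2 (Interaction graph).** For $u\ne v$ and $S\subseteq V$ let
$$J_{uv}=\sum_{a:\,u,v\in\partial a}(\max U_a-\min U_a),\qquad J(u)=\sum_{v\neq u}J_{uv},\qquad J(S)=\sum_{u\in S}J(u).$$
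The *interaction graph* has an edge $uv$ whenever $J_{uv}>0$. Connected sets and the distance $\operatorname{dist}$ refer to this graph.

Terms involving a single spin do not contribute to $J$, so arbitrary longitudinal fields are allowed. For the ferromagnet $J(S)=2\deg(S)$, where $\deg(S)$ is the sum of the degrees in $S$. Pairs of vertices in different components are omitted from all sums below.

**Theorem 2.3.** *There are absolute constants $\varepsilon>0$ and $C<\infty$ with the following property. Suppose that $L\ge1$ and*
$$J(S)\le\varepsilon\,\Gamma\,(|S|+L)\quad\text{for every connected set }S. \tag{2.1}$$

*(a) We have $\operatorname{gap}(H)\ge\Gamma e^{-CL}$.*

*(b) For every $u\in V$,*
$$\sum_v\big|\langle Z_uZ_v\rangle-\langle Z_u\rangle\langle Z_v\rangle\big|\,e^{\operatorname{dist}(u,v)/2}\le e^{CL}.$$

*(c) Adding to $U$ any function of the spins in a set $A$ changes $\langle Z_u\rangle$ by at most $e^{CL-\operatorname{dist}(u,A)/2}$.*

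The case $L=1$ recovers the classical result for bounded degrees. On a sparse random graph with $n$ vertices we will take $L$ of order $(\log n)/\Gamma$.

For $k\ge2$ and $\beta>0$, a *random constraint system* on $n$ spins places on each $k$-element set an independent Bernoulli or Poisson number of clauses, with mean $\beta/\binom{n-1}{k-1}$. Each clause carries a cost $U_a$ with values in $[0,1]$. The costs may be chosen after the clauses are seen, and any single-spin terms may be added. This covers random $k$-SAT and, up to rescaling, the ferromagnet, the $\pm1$ spin glass and MaxCut on the Erdős–Rényi graph of mean degree $\beta$.

**Theorem 2.4.** *There is an absolute constant $\kappa$ such that, for fixed $\Gamma\ge\kappa k^2(\beta+k)$, with high probability every choice of costs satisfies*
$$\operatorname{gap}(H)\ge n^{-\kappa k^2/\Gamma}\qquad\text{and}\qquad\max_u\sum_v\big|\langle Z_uZ_v\rangle-\langle Z_u\rangle\langle Z_v\rangle\big|\le n^{\kappa k^2/\Gamma}.$$

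Next consider the *configuration model*. Its $n$ degrees are independent copies of a random variable $D$, conditioned on an even sum. The half-edges are paired uniformly, conditioned on giving a simple graph. We assume $\mathbb E D^2<\infty$ and $\mathbb E D(D-2)>0$, and write $M=\sum_vZ_v$.

**Theorem 2.5.** *Consider the ferromagnet on the configuration model.*

*(a) If $\mathbb Ee^{\theta D}<\infty$ for some $\theta>0$, there is $\kappa<\infty$ such that for every $\Gamma>\kappa$, with high probability,*
$$\operatorname{gap}(H)\ge n^{-\kappa/\Gamma}\qquad\text{and}\qquad\langle M^2\rangle\le n^{1+\kappa/\Gamma}.$$

*(b) If $D$ is unbounded, then for every $\Gamma>0$ there is $c>0$ such that $\operatorname{gap}(H)\le n^{-c}$ with high probability.*

*(c) If $\mathbb Ee^{\theta D}=\infty$ for all $\theta>0$, then for every $\Gamma>0$ there is $c>0$ such that, with high probability,*
$$e^{-n/c}\le\operatorname{gap}(H)\le e^{-cn}\qquad\text{and}\qquad\langle M^2\rangle\ge cn^2 .$$

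At large field the gap therefore has three behaviours. It stays bounded away from zero for bounded degrees, is polynomially small for unbounded degrees with an exponential moment, and is exponentially small otherwise. In the last case there is long-range order at every field.

On an infinite graph with root $o$, consider the ferromagnet on the ball of radius $r$ around $o$, with all spins outside fixed to $+1$. The *spontaneous magnetisation* $m(\Gamma)$ is the upper limit of $\langle Z_o\rangle$ as $r\to\infty$.

**Theorem 2.6.** *Consider a Galton–Watson tree with offspring variable $D$, where $1<\mathbb ED<\infty$, conditioned to be infinite.*

*(a) If $D$ has an exponential moment, there is $\kappa<\infty$ such that almost surely $m(\Gamma)=0$ for all $\Gamma>\kappa$.*

*(b) Otherwise, almost surely $m(\Gamma)>0$ for all $\Gamma>0$.*

**Remark 2.7 (The critical field).** We do not locate the critical field, and our constants are far from optimal. The linear dependence on $\beta$ in Theorem 2.4 cannot be improved in general. Indeed, the threshold for exponentially long survival of the contact process on the Erdős–Rényi graph is asymptotic to $1/\beta$ [NNS22]. By (6.1) below, the ferromagnet then has an exponentially small gap when $\beta$ is large and $\Gamma<\beta/5$.

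## 3 Overview

In Section 4 we bound the gap and the correlations by connection probabilities of an independent percolation in space and imaginary time. This step follows known arguments [AKN93, New94] and needs no assumption on the signs of the interactions.

Section 5 contains the main work. For the subtree contact process with infection rate $\lambda$, Kac's formula expresses the mean recovery time $\rho_v$ of the subtree at $v$ as a sum over rooted subtrees [FMO23]. Equivalently,
$$\rho_v=\prod_{u\text{ child of }v}(1+\lambda\rho_u). \tag{3.1}$$
Thus lifetimes multiply, but every long-lived child costs a factor $\lambda$. This saving pays for the distance between hubs.

We build a host tree by merging hubs at increasing distances, and prove an inequality of the same form as (3.1) on that tree, up to a summable error. The result is (5.11). It follows from the BK and Harris inequalities, and the role of $\lambda$ is played by the ratio of two successive time scales. A cluster whose lifetime has fallen below the current scale is absorbed into the background, at the price of contracting its neighbourhood.

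The merging resembles that of [MS16] and Fisher's strong disorder renormalisation [Fis95]. To show that the contractions shorten long distances by at most a constant factor, we adapt the analysis of moat growing by Goemans and Williamson [GW95]. This proves Theorem 2.3.

Section 6 treats the random networks. The statements on order are short deductions from known results on the contact process. For the paramagnetic statements we check (2.1) by counting subtrees.

## 4 The space-time picture

### 4.1 Exploring from the boundary

The following is a version of a coupling due to Newman [New94].

**Lemma 4.1.** *Let $\Lambda$ be finite, and let $\mu$ be a probability measure on $\{-1,1\}^\Lambda$ proportional to a finite product $\prod_if_i$, where $f_i>0$ depends only on the spins in $\Lambda_i$. Choose $p_i\in[0,1]$ with $\min f_i\ge(1-p_i)\max f_i$. For each $i$ and each pair of sites in $\Lambda_i$, place an edge which is open independently with probability $p_i$. Then, for $A,B\subseteq\Lambda$, any two of the laws $\mu(\sigma_B\in\cdot\mid\sigma_A=\alpha)$ are within total variation distance $\mathbb P(A\leftrightarrow B)$.*

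*Proof.* We use induction on the number of factors. The claim is trivial if $A$ meets $B$. It is also trivial if no $\Lambda_i$ meets both $A$ and its complement.

Otherwise choose such an $i$, normalise $\max f_i=1$, and let $\mu'$ and $\mathbb P'$ refer to the system without this factor. The density of $\mu(\cdot\mid\sigma_A=\alpha)$ with respect to $\mu'(\cdot\mid\sigma_A=\alpha)$ is at least $f_i\ge1-p_i$, and depends only on the spins in $A\cup\Lambda_i$. Hence
$$\mu(\cdot\mid\sigma_A=\alpha)=(1-p_i)\,\mu'(\cdot\mid\sigma_A=\alpha)+p_i\,\nu_\alpha,$$
where $\nu_\alpha$ is a mixture of conditional laws of $\mu'$ given the spins in $A\cup\Lambda_i$. By induction the distance in question is at most
$$(1-p_i)\,\mathbb P'(A\leftrightarrow B)+p_i\,\mathbb P'(A\cup\Lambda_i\leftrightarrow B).$$
If the other edges join $A\cup\Lambda_i$ to $B$ but do not join $A$ to $B$, then opening one suitable edge of factor $i$ joins $A$ to $B$. The last display is therefore at most $\mathbb P(A\leftrightarrow B)$. ∎

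### 4.2 From the ground state to percolation

Dividing $H$ by $\Gamma$, we assume $\Gamma=1$ until the end of Section 5. Fix a time step $\eta$ such that $1/\eta\in\mathbb N$ and $\eta J(v)\le\frac12$ for all $v$. The matrix
$$Q=e^{-\eta U/2}\,e^{\eta\sum_vX_v}\,e^{-\eta U/2}$$
is positive definite and has positive entries. Let $\theta_0>\theta_1$ be its two largest eigenvalues and $\phi$ its positive unit eigenvector. As $\eta\to0$ we have $Q=I-\eta H+O(\eta^2)$, so that
$$\eta^{-1}\log(\theta_0/\theta_1)\to\operatorname{gap}(H),\qquad\phi\to\psi. \tag{4.1}$$
Let $(\sigma_t)_{t\in\eta\mathbb Z}$ be the stationary Markov chain with transition probabilities $Q(\sigma,\sigma')\phi(\sigma')/(\theta_0\phi(\sigma))$. Its invariant law is $\phi^2$.

**Definition 4.2 (Space-time percolation).** On $V\times\eta\mathbb Z$, independently open each *vertical* edge from $(v,t)$ to $(v,t+\eta)$ with probability $e^{-\eta}$, and each *horizontal* edge from $(u,t)$ to $(v,t)$ with probability $1-e^{-\eta J_{uv}}\le\eta J_{uv}$. Write
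$$\tau(u,v,t)=\mathbb P\big((u,0)\leftrightarrow(v,t)\big).$$

Paths are self-avoiding and may run in either direction of time. We abbreviate $\eta\sum_{t\in\eta\mathbb Z}$ to $\int\mathrm dt$.

**Proposition 4.3.**

*(i) For $t\in\eta\mathbb N$ we have $(\theta_1/\theta_0)^{t/\eta}\le2\sum_{u,v}\tau(u,v,t)$.*

*(ii) We have $|\operatorname{Cov}(\sigma_0(u),\sigma_0(v))|\le\tau(u,v,0)$.*

*(iii) Adding to $U$ a function of the spins in $A$ changes $\mathbb E\sigma_0(u)$ by at most $2\,\mathbb P((u,0)\leftrightarrow A\times\eta\mathbb Z)$.*

*Proof.* Given $\sigma_{-t}$ and $\sigma_t$, the law of the chain in between is proportional to a product of two kinds of factors. There is a factor $e^{-\eta U_a(\sigma_s)}$ for each $a$ and $s$. There is also a factor for each vertical edge, equal to $\cosh\eta$ if its spins agree and $\sinh\eta$ otherwise. Since $1-\tanh\eta\le e^{-\eta}$, Lemma 4.1 applies with the percolation of Definition 4.2.

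For (i), any two conditional laws of $\sigma_0$ given $\sigma_{-t}$ are thus within distance
$$\mathbb P\big(V\times\{0\}\leftrightarrow V\times\{-t,t\}\big)\le2\sum_{u,v}\tau(u,v,t).$$
Apply this to an eigenfunction with eigenvalue $\theta_1/\theta_0$, starting the chain where that function is largest and where it is smallest.

For (ii), condition also on $\sigma_0(u)$ and let $t\to\infty$. Open clusters are finite because $V$ is finite. Hence the two conditional laws of $\sigma_0(v)$ given $\sigma_0(u)$ are within distance $\tau(u,v,0)$, and this distance bounds the covariance.

For (iii), condition instead on the spins in $A\times[-t,t]$ and $V\times\{-t,t\}$. The two systems have the same conditional laws, and we conclude in the same way. ∎

## 5 The percolation model

In this section we prove the following estimate, which is uniform in $\eta$.

**Proposition 5.1.** *There is an absolute constant $\varepsilon>0$ such that (2.1) implies, for every $x\in V$,*
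$$\sum_y(1+J(y))\int\tau(x,y,t)\exp\Big(\tfrac12\operatorname{dist}(x,y)+e^{-100L}|t|\Big)\mathrm dt\le e^{101L}. \tag{5.1}$$

We use two standard facts [Gri99, Chapter 2]. By the BK inequality, the probability that several families of paths contain edge-disjoint open members is at most the product of their separate probabilities. By Harris' inequality, decreasing events are positively correlated. In particular, for increasing events $A_i$ of probability at most $\frac12$,
$$\mathbb P(\text{no }A_i\text{ occurs})\ge\exp\Big(-2\sum_i\mathbb P(A_i)\Big). \tag{5.2}$$

### 5.1 The host tree

For $j\ge0$ define
$$T_j=1000^{10^j},\qquad s_j=\log T_j,\qquad r_j=\lceil30s_j\rceil,\qquad W_j=T_j^2,$$
and let $C_0=T_0^3$. Note that $T_{j+1}=T_j^{10}$ and $T_j\ge2r_j$. A *hub* is a vertex with $J(v)>1/20$, so every set $K$ of hubs has $|K|\le20J(K)$.

**Definition 5.2 (Host tree).** Let $Y_0$ be the set of hubs, and give each edge of the interaction graph the length $\ell_0=1$. Given a set $Y_j$ and edge lengths $\ell_j\in\{0,1\}$, let $d_j$ be the resulting shortest path pseudometric.

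(i) The *islands* of level $j$ are the components of the subgraph induced by $\{v:d_j(v,Y_j)\le r_j\}$. The *clusters* of level $j$ are their intersections with $Y_j$.

(ii) The *children* of a cluster $K$ of level $0$ are its single vertices, and its *reserve* is $R(K)=C_0J(K)$. The children of a cluster $K$ of level $j\ge1$ are the clusters of level $j-1$ that it contains, and
$$R(K)=\sum_{K'\text{ child of }K}\big(R(K')-\tfrac12s_{j-1}\big).$$

(iii) A cluster of level $j$ *survives* if $R(K)>s_j$ and *retires* otherwise. The set $Y_{j+1}$ is the union of the surviving clusters.

(iv) Edges inside the island of a retiring cluster get length $\ell_{j+1}=0$. All other edges keep their length.

A shortest path from a vertex of an island to $Y_j$ stays in that island. Hence every vertex of an island is within $d_j$-distance $r_j$ of its cluster. It follows that the island of a surviving cluster lies inside one island of the next level, so each cluster is the union of its children.

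A path from a cluster to the outside of its island first covers $\ell_j$-length at least $r_j$ inside the island. So, for $z,z'$ in different clusters of level $j$,
$$d_j(z,z')\ge r_j,\qquad\text{and}\qquad d_{j+1}(z,z')\le d_j(z,z')-r_j\ \text{ if the cluster of }z\text{ retires}. \tag{5.3}$$
A retiring cluster has $d_{j+1}$-diameter zero. A surviving cluster passes on at least half its reserve, so at level $j$
$$2^{-j}C_0J(K)\le R(K)\le C_0J(K). \tag{5.4}$$

The next lemma is the only place where (2.1) is used.

**Lemma 5.3.** *There is an absolute constant $\varepsilon>0$ such that, under (2.1), some level $h$ satisfies*
$$Y_h=\emptyset,\qquad s_h\le100L,\qquad d_h(x,y)\ge\tfrac12\operatorname{dist}(x,y)-L\quad\text{for all }x,y .$$

*Proof.* Fix $x,y$ in the same component. A *skeleton of level $j$* is a pair $(\mathcal C,F)$, where $\mathcal C$ is a family of children of clusters of level $j$ and $F$ is a set of edges. We require that $F$ connects $x$, $y$ and all members of $\mathcal C$, once each member is contracted to a point.

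*Step 1. Descending one level.* Given a skeleton $(\mathcal C_{j+1},F_{j+1})$ of level $j+1$, we construct one of level $j$ with
$$\ell_j(F_j)\le\ell_{j+1}(F_{j+1})+7r_j|\mathcal C_j|. \tag{5.5}$$

Contract the members of $\mathcal C_{j+1}$ and the islands of all retiring clusters of level $j$. These sets are disjoint. Take a minimal subset of $F_{j+1}$ that still connects $x$, $y$ and $\mathcal C_{j+1}$. It forms a tree with at most $|\mathcal C_{j+1}|+2$ leaves, and $\ell_j=\ell_{j+1}$ on its edges.

Suppose that $b$ contracted islands are nodes of this tree. Let $\mathcal F_j$ consist of their clusters together with $\mathcal C_{j+1}$. By the bound on the number of leaves, the degrees of these $b$ nodes sum to at most $2b+|\mathcal C_{j+1}|$. Counting also $x$ and $y$ if they lie in these islands, there are at most $4|\mathcal F_j|$ points at which the islands must be entered. Join each such point to the cluster of its island by a path of $\ell_j$-length at most $r_j$.

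Now let $K\in\mathcal F_j$ have $m$ children. Its island is connected and lies within distance $r_j$ of $K$. Hence its children can be connected by $m-1$ paths, each of length at most $2r_j+1$. Add these paths, and let $\mathcal C_j$ consist of all children of members of $\mathcal F_j$. As $|\mathcal F_j|\le|\mathcal C_j|$, we obtain (5.5).

*Step 2. Paying from the reserve.* Start from a skeleton $(\mathcal C_h,F_h)$ of any level $h\ge1$ and descend to level $0$. The component $S$ of $x$ in $(V,F_0)$ is connected and contains $y$ and all members of all the $\mathcal C_j$. For $1\le j<h$,
$$\sum_{K\in\mathcal C_j}R(K)-\tfrac12s_{j-1}|\mathcal C_j|=\sum_{K\in\mathcal F_j}R(K)\ge\sum_{K\in\mathcal C_{j+1}}R(K).$$
Since $\sum_{K\in\mathcal C_1}R(K)\le C_0J(S)$, telescoping gives
$$\sum_{1\le j<h}s_{j-1}|\mathcal C_j|\le2C_0J(S).$$
We also have $r_j\le310s_{j-1}$ and $|\mathcal C_0|\le20J(S)$. With $C_1=4340C_0+140r_0$, summing (5.5) therefore yields
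$$|S|\le1+\ell_h(F_h)+C_1J(S).$$
Take $\varepsilon=1/(4C_1)$. Then (2.1) and $L\ge1$ imply
$$|S|\le2\ell_h(F_h)+2L. \tag{5.6}$$

*Step 3. Conclusion.* If $K$ survives level $j$, apply (5.6) to the skeleton $(\{K\},\emptyset)$ of level $j+1$, with $x=y\in K$. We get $|S|\le2L$ and hence
$$s_j<R(K)\le C_0J(S)\le3C_0\varepsilon L<L.$$
Let $j$ be the first level with $s_j\ge L$ and put $h=j+1$. Then $Y_h=\emptyset$ and $s_h\le100L$. Finally, apply (5.6) with $\mathcal C_h=\emptyset$ and $F_h$ a $d_h$-shortest path from $x$ to $y$, and use $\operatorname{dist}(x,y)\le|S|$. ∎

### 5.2 Recovery on the host tree

A site lies *over* $K$ if it belongs to $K\times\eta\mathbb Z$. Let $\tau_j(x,y,t)$ be the probability that $(x,0)$ and $(y,t)$ are joined by an open path with no site over $Y_j$.

**Definition 5.3′ (Stays and recovery).** An *excursion* of level $j$ is a path whose two ends lie over $Y_j$, and whose other sites, of which there is at least one, do not. It is *wild* if its ends lie over different clusters, or if their times differ by at least $W_j$.

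For a cluster $K$ of level $j$, a *stay in $K$* is a path, possibly a single site, with both ends over $K$ and no wild excursion of level $j$. We say that $K$ *recovers* if no open stay in $K$ leads from a time at most $0$ to a time at least $W_j$. We denote the probability of this event by $q(K)$.

Adjacent vertices of $Y_j$ belong to the same cluster. So a stay in $K$ visits no other cluster of level $j$, and its successive sites over $K$ differ in time by less than $W_j$.

**Lemma 5.4.** *For $N\in\mathbb N$, the probability that an open stay in $K$ leads from a time at most $0$ to a time at least $2NW_j$ is at most $(1-q(K))^N$.*

*Proof.* Let $p_0$ be the start of such a stay. For $1\le i\le N$, let $p_i$ be its first site over $K$ with time at least $(2i-1)W_j$. The time of $p_i$ is less than $2iW_j$. So, for $0\le i<N$, the piece from $p_i$ to $p_{i+1}$ is a stay from a time at most $2iW_j$ to a time at least $(2i+1)W_j$. These pieces are edge-disjoint, and the BK inequality applies. ∎

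**Lemma 5.5.** *For every $j\ge0$ the following hold.*

*(A$_j$) For all $x\notin Y_j$,*
$$\sum_{y\notin Y_j}(1+J(y))\int\tau_j(x,y,t)\,e^{d_j(x,y)+|t|/T_j}\,\mathrm dt\le T_j .$$

*(B$_j$) Every cluster $K$ of level $j$ satisfies $\log(1/q(K))\le R(K)-2^{-j}J(K)$.*

*Proof.* We first record a consequence of (A$_j$). For $z,z'\in Y_j$ put
$$g_j(z,z',t)=\sum_{x,y\notin Y_j}J_{zx}\,\tau_j(x,y,t)\,J_{yz'} .$$
An open excursion from $(z,0)$ to $(z',t)$ exists with probability at most $\eta^2g_j(z,z',t)$. This probability is also at most $\eta J(z)\le\frac12$, so (5.2) applies to such events. As $d_j(z,z')\le d_j(x,y)+2$ in the sum above, (A$_j$) gives
$$\sum_{z'}\int g_j(z,z',t)\,e^{d_j(z,z')+|t|/T_j}\,\mathrm dt\le e^2T_jJ(z). \tag{5.7}$$
Let $g_j^*$ be the restriction of $g_j$ to those $(z,z',t)$ which make an excursion wild. For these the exponent in (5.7) is at least $r_j$, by (5.3) and $W_j/T_j\ge r_j$. Thus
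$$\sum_{z'}\int g^*_j(z,z',t)\,\mathrm dt\le e^2T_j^{-29}J(z). \tag{5.8}$$

*Step 1. Proof of (A$_0$).* A path with $m$ horizontal edges has $m+1$ vertical stretches. A stretch of duration $t$ is open with probability $e^{-|t|}$, and $\int e^{-|t|+|t|/T_0}\,\mathrm dt\le4$. All vertices outside $Y_0$ have $J(v)\le1/20$. A union bound over paths therefore bounds the left side of (A$_0$) by
$$\frac{21}{20}\sum_{m\ge0}4^{m+1}\Big(\frac e{20}\Big)^m<10 .$$

*Step 2. Proof of (B$_0$).* The cluster $K$ recovers on the intersection of three decreasing events:

- every vertex of $K$ has a closed vertical edge within the time interval $[0,1]$;
- all horizontal edges touching $K\times[0,1]$ are closed;
- no open excursion leads from $K\times(-\infty,0)$ to $K\times(1,\infty)$.

Indeed, a stay then cannot pass from below the closed vertical edges to above them.

The first event has probability at least $e^{-|K|}\ge e^{-20J(K)}$, and the second at least $e^{-2J(K)}$. By (5.7), the probabilities of the excursions in the third sum to at most
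$$\sum_{z\in K}\sum_{z'}\int|t|\,g_0(z,z',t)\,\mathrm dt\le e^2T_0^2J(K).$$
Harris' inequality and (5.2) give
$$\log(1/q(K))\le(22+2e^2T_0^2)J(K)\le(C_0-1)J(K).$$

*Step 3. (A$_j$) and (B$_j$) imply (B$_{j+1}$).* Let $K$ be a cluster of level $j+1$. Write $W=W_{j+1}$ and $N=W/(2W_j)=T_j^{18}/2$. Consider the following decreasing events:

- the event $\mathcal E$ that no open wild excursion of level $j$ starts in $K\times[-W,2W]$;
- for each child $K'$, the event $\mathcal E(K')$ that no open stay in $K'$ leads from a time at most $0$ to a time at least $W$.

We claim that $K$ recovers if all these events occur. Suppose that an open stay in $K$ leads from a time at most $0$ to a time at least $W$. Keep the piece between its first site over $K$ with time at least $W$ and the last earlier site over $K$ with time at most $0$. All sites of this piece over $K$ have times in $[-W,2W]$. It starts over some child $K'$. On $\mathcal E$, each of its successive excursions of level $j$ is not wild and so returns to $K'$. The piece is therefore a stay in $K'$, contradicting $\mathcal E(K')$.

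By (5.2) and (5.8), and since $W=T_j^{20}$,
$$\log(1/\mathbb P(\mathcal E))\le8We^2T_j^{-29}J(K)\le2^{-j-1}J(K). \tag{5.9}$$
By Lemma 5.4 and the inequality $(1-q)^N\le1/(1+Nq)$,
$$\frac1{\mathbb P(\mathcal E(K'))}\le1+\frac1{Nq(K')}. \tag{5.10}$$
Harris' inequality now gives our version of (3.1):
$$\frac1{q(K)}\le e^{2^{-j-1}J(K)}\prod_{K'\text{ child of }K}\Big(1+\frac1N\cdot\frac1{q(K')}\Big). \tag{5.11}$$

Put $\rho=R(K')-2^{-j}J(K')$. Since $K'$ survives, (5.4) gives $\rho\ge\frac34R(K')>\frac34s_j$. By (B$_j$), the factor belonging to $K'$ is at most
$$1+e^\rho/N\le e^{\rho-s_j/2}\big(e^{-s_j/4}+e^{s_j/2}/N\big)\le e^{\rho-s_j/2}.$$
Inserting this in (5.11) proves (B$_{j+1}$).

*Step 4. (A$_j$) and (B$_j$) imply (A$_{j+1}$).* Write $T=T_j$. Give a path from $(x,s)$ to $(y,t)$ the weight
$$\exp\big(d_{j+1}(x,y)+|t-s|/T_{j+1}\big).$$
The weight of a path is at most the product of the weights of its pieces.

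Let $K$ be a retiring cluster of level $j$. Then $q(K)\ge1/T$ by (B$_j$), and $|K|+J(K)\le21J(K)\le T$ by (5.4). Let $b(z,z',t)$ be the probability of an open stay in $K$ from $(z,0)$ to $(z',t)$. Lemma 5.4 and reflection of time give $b(z,z',t)\le\exp(1-|t|/(2T^3))$. As $K$ has $d_{j+1}$-diameter zero, for $z\in K$ we obtain
$$\sum_{z'\in K}(1+J(z'))\int b(z,z',t)\,e^{d_{j+1}(z,z')+|t|/T_{j+1}}\,\mathrm dt\le eT(1+8T^3)\le T^5. \tag{5.12}$$

For a wild excursion from $z\in K$, the exponent $d_{j+1}(z,z')+|t|/T_{j+1}$ is smaller by at least $r_j$ than the exponent in (5.7). This follows from (5.3) if the excursion changes cluster, and from $|t|/T-|t|/T_{j+1}\ge T/2\ge r_j$ if $|t|\ge W_j$. Hence
$$\sum_{z'}\int g_j^*(z,z',t)\,e^{d_{j+1}(z,z')+|t|/T_{j+1}}\,\mathrm dt\le T^{-6}J(z). \tag{5.13}$$

Now consider an open path from $(x,0)$ to $(y,t)$ with no site over $Y_{j+1}$. Paths that also avoid $Y_j$ contribute at most $T$ to (A$_{j+1}$). Any other path splits into edge-disjoint pieces as follows. An initial piece leads to its first site over $Y_j$. Then come $m+1$ stays in retiring clusters, separated by $m\ge0$ wild excursions. A final piece starts from its last site over $Y_j$. The initial and final pieces may be trivial.

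We apply the BK inequality and sum probability times weight over the far end of each piece.

- The initial piece contributes $1$ if $x\in Y_j$, and at most $eT$ otherwise, by (A$_j$).
- A stay followed by a wild excursion contributes at most $\eta^{-1}T^5\cdot\eta T^{-6}=1/T$, by (5.12) and (5.13).
- The final piece from a site over $z'$, with the extra factor $\eta(1+J(y))$ from (A$_{j+1}$), contributes at most $\eta(1+J(z')+eTJ(z'))$. Together with the last stay this gives at most $T^5(1+eT)$.

The left side of (A$_{j+1}$) is therefore at most
$$T+eT\cdot T^5(1+eT)\sum_{m\ge0}T^{-m}\le T^{10}=T_{j+1}.\qquad∎$$

### 5.3 Subcriticality for the percolation model

*Proof of Proposition 5.1.* Take $h$ from Lemma 5.3. Then $\tau_h=\tau$, $T_h\le e^{100L}$ and $d_h\ge\frac12\operatorname{dist}-L$. So (5.1) follows from (A$_h$). ∎

*Proof of Theorem 2.3.* By Harris' inequality, $\tau(u,v,s)\ge e^{-1}\tau(u,v,t)$ for $t\le s<t+1$. So for $t\ge0$, (5.1) implies
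$$\sum_v\tau(u,v,t)\,e^{\operatorname{dist}(u,v)/2}\le\exp\big(1+101L-e^{-100L}t\big). \tag{5.14}$$
Insert this in Proposition 4.3(i) and let $t\to\infty$. We get $\eta^{-1}\log(\theta_0/\theta_1)\ge e^{-100L}$, and (4.1) gives (a). Part (b) follows from Proposition 4.3(ii), the case $t=0$ of (5.14), and (4.1).

Part (c) is trivial for $u\in A$. Otherwise, splitting a path at its first edge into $A\times\eta\mathbb Z$ gives
$$\mathbb P\big((u,0)\leftrightarrow A\times\eta\mathbb Z\big)\le\sum_{y:\,\operatorname{dist}(y,A)=1}J(y)\int\tau(u,y,t)\,\mathrm dt\le e^{101L-(\operatorname{dist}(u,A)-1)/2}.$$
Now use Proposition 4.3(iii) and (4.1), the latter for both Hamiltonians. All three claims hold with $C=103$. ∎

## 6 The random networks

We return to a general field $\Gamma$. As $\mathbb ED^2<\infty$, the uniform pairing in the configuration model is simple with probability bounded away from zero. It therefore suffices to prove high probability statements about the graph without this conditioning.

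### 6.1 Order on the random networks

Take the graphical construction of the contact process with recovery rate $1$ and infection rate $\lambda=1/(4\Gamma)$. Write $\sim$ for connection when the directions of both time and arrows are ignored. The following comparison is standard, see [AKN93].

**Lemma 6.1.** *For the ferromagnet on a finite graph and $t\ge0$,*
$$\langle Z_ue^{-t(H-E_0)/(2\Gamma)}Z_v\rangle\ge\mathbb P\big((u,0)\sim(v,t)\big).$$
*If the spins in a set $B$ are fixed to $+1$, then $\langle Z_u\rangle\ge\mathbb P((u,0)\sim B\times\mathbb R)$.*

*Proof.* The chain of Section 4.2 for $H/\Gamma$ is a limit of classical ferromagnetic Ising models on $V\times(\eta\mathbb Z\cap[-t_0,t_0])$ as $t_0\to\infty$. The horizontal couplings are $\eta/\Gamma$, and the vertical couplings $K$ satisfy $e^{-2K}=\tanh\eta$.

Correlations are connection probabilities in the associated random-cluster model. That model dominates independent percolation in which an edge of coupling $K$ is open with probability $\tanh K$ [Gri06, Sections 1.4 and 3.4]. Here these probabilities are $\tanh(\eta/\Gamma)$ and $e^{-2\eta}$. As $\eta\to0$, we obtain cuts at rate $2$ on each vertex and bridges at rate $1/\Gamma$ on each edge. Stretch time by the factor $2$ and orient each bridge by a fair coin. The second claim is the same argument with $B$ wired. ∎

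By symmetry $\langle Z_v\rangle=0$, so the left side in Lemma 6.1 is at most $e^{-t\operatorname{gap}(H)/(2\Gamma)}$. Suppose the contact process on a subgraph with $s$ vertices, started from full infection, is alive at time $t$ with probability at least $\frac12$. Summing over $u$ and $v$ in that subgraph gives
$$\operatorname{gap}(H)\le\frac{2\Gamma\log(2s^2)}{t}. \tag{6.1}$$

We use three published results about the contact process.

1. If $D$ has no exponential moment, then for every $\lambda>0$ there is $c>0$ such that the process on the configuration model, started from full infection, survives for time $e^{cn}$ with high probability [BNNS21].
2. If $D$ has no exponential moment, then on almost every infinite realisation of the Galton–Watson tree the process started from the root survives with positive probability for every $\lambda>0$ [HD20].
3. For every $\lambda>0$ there are $b\in\mathbb N$ and $c>0$ such that the process on the complete $b$-ary tree with $s$ vertices, started from full infection, survives for time $e^{cs}$ with probability tending to one as $s\to\infty$. This holds above the strong survival threshold of the infinite tree [CMMV14], which tends to zero as $b\to\infty$ [Pem92].

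*Proof of Theorem 2.6(b).* A surviving infection leaves every finite ball. By Lemma 6.1, $m(\Gamma)$ is at least the survival probability, which is positive by result 2. ∎

*Proof of Theorem 2.5(b).* Take $b$ from result 3. With high probability a positive proportion of the vertices have degree greater than $b$, and there are $O(n)$ half-edges.

Make $\lfloor\sqrt n\rfloor$ attempts to grow a complete $b$-ary tree with $s=O(\log n)$ vertices. Start each attempt from an unused vertex of degree greater than $b$, and pair half-edges one at a time. Only $o(n)$ vertices are ever used. So each pairing reaches an unused vertex of degree greater than $b$ with conditional probability at least a constant $p\in(0,1)$.

Choose the largest height for which $p^s\ge n^{-1/4}$. Then $s$ is of order $\log n$, and with high probability some attempt succeeds. Result 3 and (6.1) complete the proof. ∎

*Proof of Theorem 2.5(c).* The upper bound on the gap follows from result 1 and (6.1). The lower bound is Theorem 2.3(a) with $L=1+J(V)/(\varepsilon\Gamma)=O(n)$.

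For long-range order, take $c$ from result 1. Since $\mathbb ED<\infty$, there is $\delta>0$ such that, with high probability, every set $A$ of at most $\delta n$ vertices has $|A|+\lambda\deg(A)\le cn/2$. Fix a graph with this property on which the process survives for time $e^{cn}$ with probability at least $\frac34$.

From such a set $A$ the process dies within one unit of time with probability at least $e^{-|A|-\lambda\deg(A)}\ge e^{-cn/2}$. Let $\xi^x$ be the process started from $x$. The expected number of integer times with $0<|\xi^x_t|\le\delta n$ is then at most $e^{cn/2}$. Hence there is an integer $t\le e^{cn}$ with
$$\mathbb P\big(0<|\xi^x_t|\le\delta n\text{ for some }x\big)\le ne^{-cn/2}\le\tfrac14$$
for large $n$. With probability at least $\frac12$, some $\xi^x_t$ therefore has more than $\delta n$ elements, and these are all connected to each other under $\sim$. Lemma 6.1 at equal times and stationarity give $\langle M^2\rangle\ge\delta^2n^2/2$. ∎

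### 6.2 Paramagnetism on the random networks

It remains to verify (2.1). As in [FMO23], we bound the mean of a sum over subtrees.

**Lemma 6.2.**

*(i) In the random constraint system, with high probability every connected set $S$ meets at most $(7\beta+\log k)|S|+2\log n$ clauses.*

*(ii) In the configuration model with an exponential moment, there is $B<\infty$ such that with high probability $\deg(S)\le B(|S|+\log n)$ for every connected set $S$.*

*(iii) On the Galton–Watson tree with an exponential moment, there are a constant $B$ and an almost surely finite $B'$ such that $\deg(S)\le B|S|+B'$ for every finite connected set $S\ni o$.*

*Proof.* (i) Write $c(S)$ for the number of clauses meeting $S$, and put $x=e^{-7\beta}/k$. We explore a connected set $S\ni v$ with a queue that initially contains only $v$. At each step, remove the first vertex and reveal the $N$ clauses which contain it and no previously removed vertex. Among the at most $(k-1)N$ vertices seen for the first time, add those in $S$ to the queue. Different sets give different sequences of choices, and $c(S)$ is the sum of the numbers $N$. Given the past, $\mathbb Ez^N\le e^{\beta(z-1)}$ for $z\ge1$.

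Give each step the weight $xe^N$. With $i$ vertices in the queue, the expected total weight of all ways to finish within $m$ steps is at most $k^{-i}$. This follows by induction on $m$, because
$$x\,\mathbb E\big[e^N(1+1/k)^{(k-1)N}\big]k^{-(i-1)}\le xe^{\beta(e^2-1)}k^{-(i-1)}\le k^{-i}.$$
Thus $\sum_Sx^{|S|}e^{c(S)}$ has mean at most $n$. With high probability it is at most $n^2$, which proves (i).

(ii) Let $\gamma=\mathbb ED/2$. With high probability the number $m$ of half-edges is at least $\gamma n$. Given the degrees, $s-1$ prescribed disjoint pairs of half-edges are all present with probability
$$\frac1{(m-1)(m-3)\cdots(m-2s+3)}\le\Big(\frac{2e}m\Big)^{s-1}.$$
Indeed, the geometric mean of these factors is at least that of all odd numbers below $m$, which is at least $((m/2)!)^{2/m}\ge m/(2e)$.

To specify a rooted subtree, we choose for each vertex its label, the set of its half-edges leading to children and, except at the root, the half-edge leading to its parent. Average over the degrees of these distinct vertices. The conditioning on an even sum costs a bounded factor, and we obtain
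$$\mathbb E\Big[\sum_Sx^{|S|}e^{\theta\deg(S)};\,m\ge\gamma n\Big]=O\big(n\sup_hF_h\big),$$
where $F_0=0$ and
$$F_{h+1}=x\,\mathbb E\big[(1+2eD/\gamma)\,e^{\theta D}(1+F_h)^D\big]. \tag{6.2}$$
Choose $\theta$ with $\mathbb Ee^{3\theta D}<\infty$, and then $x>0$ with $x\,\mathbb E[(1+2eD/\gamma)e^{2\theta D}]\le\theta$. By induction $F_h\le\theta$ for all $h$, and we conclude as in (i).

(iii) Sum $x^{|S|}e^{\theta(\text{total offspring of }S)}$ over the connected sets $S\ni o$ of height less than $h$. The mean of this sum obeys (6.2) without the factor $1+2eD/\gamma$. The sum over all finite $S$ is therefore almost surely finite. As $\deg(S)$ exceeds the total offspring of $S$ by at most $|S|$, this proves (iii). ∎

*Proof of Theorem 2.4.* Each clause meeting $S$ contributes at most $k^2$ to $J(S)$. By Lemma 6.2(i), condition (2.1) holds with $L=1+2k^2\log n/(\varepsilon\Gamma)$ whenever $\varepsilon\Gamma\ge k^2(7\beta+\log k)$. Apply Theorem 2.3(a) and (b), and absorb constant factors by increasing $\kappa$. ∎

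*Proof of Theorem 2.5(a).* By Lemma 6.2(ii), condition (2.1) holds with $L=1+2B\log n/(\varepsilon\Gamma)$ whenever $\varepsilon\Gamma\ge2B$. Theorem 2.3 gives $\operatorname{gap}(H)\ge\Gamma e^{-CL}$. Since $\langle Z_v\rangle=0$, it also gives $\langle M^2\rangle\le ne^{CL}$. We may take $\kappa=4BC/\varepsilon$. ∎

*Proof of Theorem 2.6(a).* A connected set $S$ in the ball of radius $r$ can be joined to $o$ by adding at most $r$ vertices. Lemma 6.2(iii) therefore gives
$$J(S)\le2B(|S|+r)+2B'.$$
For $\Gamma\ge8BC/\varepsilon$, condition (2.1) holds in the ball with $L=1+2(Br+B')/(\varepsilon\Gamma)$, and $CL\le r/4+O(1)$.

Changing the outside spins from $+1$ to $-1$ adds to $U$ a function of the spins at distance $r$ from $o$. By symmetry it also reverses the sign of $\langle Z_o\rangle$. Theorem 2.3(c) now gives $2|\langle Z_o\rangle|\le e^{-r/4+O(1)}$, and so $m(\Gamma)=0$. ∎
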